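\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Gibbs}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Density thresholds for Gibbsian percolation]{Density thresholds for percolation in attractive Gibbs point processes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jansen's low-temperature bounds on the densities at which a Gibbs point process with an attractive, finite range pair potential does and does not percolate. Mayer series and the equivalence of ensembles are replaced by first moment estimates and a symmetry between two independent copies of the process. The proof needs no integrability assumption on the potential, and it gives percolation for a smaller connectivity radius.
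\end{abstract}

\maketitle

\section{Introduction}

This note deals with clusters in a classical gas in $\R^d$, $d\geq 2$. The particles are distributed according to an infinite volume Gibbs measure at inverse temperature $\beta$, for a finite range pair potential with an attractive tail. Two particles are joined when their distance is at most $R$, and one asks whether the resulting graph has an infinite component.

Most known answers are in terms of the activity. Clusters are finite at low activity, by work of M\"urmann \cite{M75} and Zessin \cite{Z08}. Pechersky and Yambartsev \cite{PY09} found regions of both non-percolation and percolation, the latter in the plane, and Stucki \cite{S13} proved percolation at high activity in all dimensions $d\geq2$. Jansen \cite[Theorem 3.6]{J16} obtained bounds in terms of the density $\rho$. They say that for shift-invariant Gibbs measures, as $\beta\to\infty$:
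\begin{itemize}
\item below the density $\exp(-\beta\nu^*(1+o(1)))$, where $\nu^*$ is defined by ground state energies, the Gibbs measure of given density is unique, its clusters are finite, and their sizes have an exponential tail;
\item above a density $\rho_m+o(1)$, and for a suitable radius, an infinite cluster exists almost surely.
\end{itemize}
Her proof combines M\"urmann's theorem, Ruelle's correlation bounds and uniqueness theorem \cite{R70}, a convergence criterion for the Mayer series \cite{PU09}, the low-temperature asymptotics of that series \cite{J12}, the equivalence of ensembles \cite{G95}, and a $d$-dimensional contour argument.

Our purpose is to prove her theorem (Theorem \ref{thm:can} below) directly from the definition of a Gibbs measure. From statistical mechanics we quote only that Gibbs measures and the pressure exist.

The main step concerns infinite clusters. A finite cluster does not interact with the other particles, so its probability is bounded by stability and a count of trees, as in \cite{M75}. A piece of an infinite cluster may be strongly bound to the rest. But the cluster grows only polynomially, so it contains arbitrarily large connected pieces with relatively few outgoing edges. By superstability these obey almost the same bound as finite clusters, and one first moment estimate covers both cases. We make this estimate for the union of two independent Gibbs configurations. Exchanging the two configurations inside a cluster then shows that the Gibbs measure is unique, and also that its density is continuous and strictly increasing in the activity. At high density we insert chains of particles along vacant curves in a plane.

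Several ingredients are borrowed. The exchange is van den Berg's uniqueness argument for lattice systems \cite{B93}. The choice of pieces is the usual proof that graphs of subexponential growth have F{\o}lner sets, and playing superstability against a boundary interaction goes back to Ruelle \cite{R70}. Gaining energy from an inserted chain is the idea of \cite{PY09}, used also in \cite{J16}. The restriction to a plane, and the condition $R'>2r_0$ on the radius below, are from \cite{S13}. Other probabilistic proofs of uniqueness in the continuum \cite{HH19,BL21,BGP24} assume non-negative or locally stable interactions, which we do not.

Two points in the statement need care. Ground state energies are understood as essential infima, which changes nothing for right-continuous potentials. Also, the prefactor in the exponential tail bound necessarily depends on $\beta$. Both are explained in remarks in Sections \ref{sec:setting} and \ref{sec:results}, which contain the definitions and the results. The proofs occupy Sections \ref{sec:gc} and \ref{sec:can}.

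\section{Setting}\label{sec:setting}

\subsection{Pair potential}

Configurations are locally finite subsets of $\R^d$. We write $|\cdot|$ for cardinality and for Lebesgue measure, $B_t$ for the open ball of radius $t$ around $0$, $\Lambda_\ell:=[-\ell,\ell)^d$ for $\ell\in\N$, and $\omega_\Lambda:=\omega\cap\Lambda$. Given a measurable $v:[0,\infty)\to\R\cup\{\infty\}$, a finite configuration $\eta$ and a configuration $\omega$, put
\[
U(\eta):=\sum_{\{x,y\}\subset\eta}v(|x-y|),\qquad
H(\eta\mid\omega):=U(\eta)+\sum_{x\in\eta,\,y\in\omega}v(|x-y|).
\]
Let $S(\eta):=\sum_Q|\eta_Q|^2$, where $Q$ runs over the translates of $[0,1)^d$ by $\Z^d$. The following is assumed throughout; it is part of the standing assumptions of \cite{J16}.

\begin{assumption}
There are $D>0$ and $0<r_0<r_1<\infty$ such that $v\geq-D$ everywhere, $v<0$ on $(r_0,r_1)$, and $v=0$ on $(r_1,\infty)$.
\end{assumption}

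\begin{assumption}[Superstability]
There are $a,b>0$ such that $U(\eta)\geq aS(\eta)-b|\eta|$ for all finite $\eta$.
\end{assumption}

Finite configurations carry the measure $\dd\eta$ given by
\[
\int f(\eta)\,\dd\eta:=\sum_{n\geq0}\frac1{n!}\int f(\{x_1,\dots,x_n\})\,\dd x_1\cdots\dd x_n .
\]
Counting subsets of each size shows that, for $f\geq0$,
\begin{equation}\label{eq:split}
\int\sum_{\eta\subset\xi}f(\eta,\xi\setminus\eta)\,\dd\xi=\iint f(\eta,\eta')\,\dd\eta\,\dd\eta'.
\end{equation}
The ground state quantities are
\[
E_k:=\essinf_{|\eta|=k}U(\eta),\qquad e_\infty:=\inf_{k\in\N}\frac{E_k}{k}\geq-b,\qquad
\nu^*:=\inf_{k\in\N}(E_k-ke_\infty)\geq0 .
\]

\begin{remark}
In \cite{J16}, $E_k$ is written as a plain infimum. The two agree if $v$ is upper semicontinuous. They also agree if $v$ is right-continuous: replace each $x_i$ by any point within $t^2$ of $(1+t)x_i$ and let $t\downarrow0$. The asymptotics that \cite{J16} takes from \cite{J12} are proved for $v$ continuous outside a hard core, hence right-continuous, and \cite[Section 3]{J12} prescribes the essential infimum otherwise. We follow that convention, since Gibbs measures do not notice a change of $v$ on a null set. We claim nothing about plain infima where the two differ.
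\end{remark}

\subsection{Gibbs measures and pressure}

Let $\beta>0$, $\mu\in\R$ and $z:=e^{\beta\mu}$. The law $P$ of a random configuration $\omega$ belongs to the set $\Gibbs(\beta,\mu)$ of \emph{Gibbs measures} if
\begin{itemize}
\item it is \emph{tempered}: almost surely $S(\omega_{\Lambda_\ell})=O(\ell^d)$, and so $|\omega_{\Lambda_\ell}|=O(\ell^d)$;
\item for bounded Borel $\Lambda$, the conditional law of $\omega_\Lambda$ given $\omega\setminus\Lambda=\zeta$ is
$\Xi_{\Lambda\mid\zeta}^{-1}\,z^{|\eta|}e^{-\beta H(\eta\mid\zeta)}\dd\eta$ on $\{\eta\subset\Lambda\}$.
\end{itemize}
The normalization $\Xi_{\Lambda\mid\zeta}$ is finite by our assumptions, so every bounded set is empty with positive probability. The \emph{density} of a shift-invariant $P$ is $\rho(P):=\E|\omega_{[0,1)^d}|$. Let $\Gibbs_\theta(\beta,\rho)$ consist of the shift-invariant $P\in\bigcup_\mu\Gibbs(\beta,\mu)$ with density $\rho$.

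We mostly use the definition in the form of the Georgii--Nguyen--Zessin identity \cite{NZ79}: for measurable $F\geq0$,
\begin{equation}\label{eq:gnz}
\E\sum_{\eta\subset\omega\text{ finite}}F(\eta,\omega\setminus\eta)
=\int z^{|\eta|}\,\E\bigl[F(\eta,\omega)e^{-\beta H(\eta\mid\omega)}\bigr]\dd\eta .
\end{equation}
To derive it, restrict to $\eta\subset\Lambda$, condition on $\omega\setminus\Lambda=\zeta$, use \eqref{eq:split} together with $H(\eta\cup\eta'\mid\zeta)=H(\eta\mid\eta'\cup\zeta)+H(\eta'\mid\zeta)$, and let $\Lambda\uparrow\R^d$. By \eqref{eq:gnz}, a property of $\dd\eta$-almost all $\eta$ holds almost surely for all finite $\eta\subset\omega$. This applies to the inequality $U(\eta)\geq e_\infty|\eta|$.

Two classical facts are taken for granted. The set $\Gibbs(\beta,\mu)$ is never empty \cite[Section 5]{R70}. And with $\Xi_\ell(\mu):=\Xi_{\Lambda_\ell\mid\emptyset}$, the \emph{pressure}
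\[
p(\beta,\mu):=\lim_{\ell\to\infty}\frac{\log\Xi_\ell(\mu)}{\beta|\Lambda_\ell|}
\]
exists and is a finite convex function of $\mu$ \cite[Section 3.4]{R69}.

\subsection{Clusters}

Fix $R\geq r_1$ and join two points of a configuration by an edge if their distance is at most $R$. The components of this graph are the \emph{clusters}, or $R$-clusters, and $\Cl_\omega(x)$ is the cluster of $x\in\omega$. Different clusters do not interact. The number $L(\eta)$ of edges in a finite configuration satisfies
\begin{equation}\label{eq:edges}
L(\eta)\leq\kappa S(\eta),\qquad\kappa=\kappa(d,R),
\end{equation}
because $2|\eta_Q||\eta_{Q'}|\leq|\eta_Q|^2+|\eta_{Q'}|^2$ and boundedly many cubes $Q'$ lie within distance $R$ of $Q$. For shift-invariant $P$, the Palm measure $P^\circ$ enters only through
\[
P^\circ\bigl(|\Cl_\omega(0)|\in I\bigr)=\E\bigl|\{x\in\omega_{[0,1)^d}:|\Cl_\omega(x)|\in I\}\bigr|,
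\]
and the density of clusters of size $k$ is $\rho_k(P):=k^{-1}P^\circ(|\Cl_\omega(0)|=k)$.

\section{Results}\label{sec:results}

\subsection{Thresholds for the chemical potential}

Put
\[
q=q(\beta,\mu):=2e|B_R|\,e^{\beta(\mu-e_\infty)},\qquad M:=-\inf_{(r_0,r_1)}v>0 .
\]

\begin{theorem}\label{thm:gc}
\begin{enumerate}
\item Let $\beta>0$. If $q<1$, then $\Gibbs(\beta,\mu)$ has exactly one element $P_\mu$. It is shift-invariant, its clusters are almost surely finite, and
\begin{equation}\label{eq:tail}
P_\mu^\circ\bigl(|\Cl_\omega(0)|\geq k\bigr)\leq\frac{q^k}{|B_R|(1-q)}\qquad(k\in\N).
\end{equation}
On the half-line $\{\mu:q<1\}$ the density $\rho(P_\mu)$ is continuous and strictly increasing, and it tends to $0$ as $\mu\to-\infty$.
\item Let $v$ be continuous on $(r_0,r_1)$, $m\in(0,M)$ and $R'>2r_0$. There is a $\beta_0$ such that for $\beta\geq\beta_0$ and $\mu\geq-m$, every $P\in\Gibbs(\beta,\mu)$ almost surely has an infinite $R'$-cluster.
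\end{enumerate}
\end{theorem}

The radius $R'$ may be smaller than $r_1$.

\subsection{Thresholds for the density}

Let $\rho_-(\beta;R)$ be the supremum of those $t$ for which every $P\in\Gibbs_\theta(\beta,\rho)$ with $\rho<t$ almost surely has no infinite $R$-cluster. Let $\rho_+(\beta;R')$ be the infimum of those $t>0$ for which every $P\in\Gibbs_\theta(\beta,\rho)$ with $\rho>t$ almost surely has an infinite $R'$-cluster. (In \cite{J16} both are also capped at the close-packing density, which affects neither bound below.) Finally, let $\rho(\beta,\mu)$ be the infimum of the densities of shift-invariant measures in $\Gibbs(\beta,\mu)$, and
\[
\rho_m:=\liminf_{\beta\to\infty}\rho(\beta,-m).
\]

\begin{theorem}\label{thm:can}
\begin{enumerate}
\item For every $R\geq r_1$,
\[
\liminf_{\beta\to\infty}\beta^{-1}\log\rho_-(\beta;R)\geq-\nu^*.
\]
More precisely, let $\nu>\nu^*$. There are $\beta_0,c>0$ such that for all $\beta\geq\beta_0$ and $0<\rho\leq e^{-\beta\nu}$, the set $\Gibbs_\theta(\beta,\rho)$ has exactly one element $P$. Its clusters are almost surely finite and, with $C=e^{\beta\nu}$,
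\begin{equation}\label{eq:decay}
k\rho_k(P)\leq C\rho\,e^{-\beta ck}\qquad(k\in\N).
\end{equation}
\item Let $v$ be continuous on $(r_0,r_1)$, $m\in(0,M)$ and $R'>2r_0$. Then
\[
\limsup_{\beta\to\infty}\rho_+(\beta;R')\leq\rho_m .
\]
\end{enumerate}
\end{theorem}

This is \cite[Theorem 3.6]{J16} under weaker hypotheses. There, part (1) assumes that $v$ is integrable outside the hard core. Part (2) assumes $R'>\sqrt{d+3}\,\tilde r_m$ for some $\tilde r_m\in(r_0,r_1)$ with $v(\tilde r_m)\leq-m$, which implies $R'>2r_0$.

\begin{remark}
Jansen's theorem asserts \eqref{eq:decay} for suitable $C,c>0$, and a comment after it calls the constants uniform. They cannot both be independent of $\beta$: summing \eqref{eq:decay} over $k$ gives $C\geq e^{\beta c}-1$. Our $c$ is independent of $\beta$ and $\rho$, and $C$ is independent of $\rho$. For $k\geq2\nu/c$ we get the fully uniform bound $k\rho_k(P)\leq\rho\,e^{-\beta ck/2}$.
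\end{remark}

\section{Proof of Theorem \ref{thm:gc}}\label{sec:gc}

\subsection{Finite clusters and uniqueness}

Let $\omega,\omega'$ be independent, with laws $P\in\Gibbs(\beta,\mu)$ and $P'\in\Gibbs(\beta,\mu')$. Write $z',q'$ for the parameters belonging to $\mu'$, assume $q,q'<1$, and put $\bar q:=(q+q')/2$. By \eqref{eq:gnz} the union $\sigma:=\omega\cup\omega'$ is almost surely disjoint. For finite $\xi\subset\sigma$ we always write $\eta:=\xi\cap\omega$ and $\eta':=\xi\cap\omega'$.

\begin{lemma}\label{lem:tail}
For bounded Borel $\Delta$ and $k\in\N$,
\[
\E\bigl|\{x\in\sigma_\Delta:|\Cl_\sigma(x)|\geq k\}\bigr|\leq\frac{|\Delta|}{|B_R|}\,\frac{\bar q^{\,k}}{1-\bar q}.
\]
Infinite clusters are included in the count. In particular, $\sigma$ almost surely has none.
\end{lemma}

\begin{proof}
Fix $\lambda<e_\infty$. Call a finite set $\xi\subset\sigma$ \emph{loose} if it is connected and
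\[
h(\xi):=H(\eta\mid\omega\setminus\eta)+H(\eta'\mid\omega'\setminus\eta')\geq\lambda|\xi| .
\]
We claim that almost surely, every $x$ with $|\Cl_\sigma(x)|\geq k$ lies in a loose set with at least $k$ points. A finite cluster is itself loose, because for it $h(\xi)=U(\eta)+U(\eta')\geq e_\infty|\xi|$.

Suppose then that $\Cl_\sigma(x)$ is infinite. For any finite $\xi\subset\sigma$ we have $S(\xi)\leq2S(\eta)+2S(\eta')$. By superstability and \eqref{eq:edges}, $U(\eta)+U(\eta')$ is therefore at least $\frac a{2\kappa}L(\xi)-b|\xi|$. It is also at least $e_\infty|\xi|$. A convex combination with small weight on the first bound gives an $\alpha>0$, independent of $\xi$, with
\[
U(\eta)+U(\eta')\geq\lambda|\xi|+\alpha L(\xi).
\]
Let $\xi_j$ be the set of points of $\sigma$ at graph distance at most $j$ from $x$, and $L_j:=L(\xi_j)$. Each edge leaving $\xi_j$ is an edge of $\xi_{j+1}$ and not of $\xi_j$, so
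\[
h(\xi_j)\geq\lambda|\xi_j|+\alpha L_j-D(L_{j+1}-L_j).
\]
Thus $\xi_j$ is loose unless $L_{j+1}>(1+\alpha/D)L_j$. The latter cannot hold for all large $j$: the set $\xi_j$ lies within distance $jR$ of $x$, so $1\leq L_j\leq|\xi_j|^2=O(j^{2d})$ by temperedness. Since $|\xi_j|>j$, the claim follows.

Now count loose sets of size $n$. Apply \eqref{eq:gnz} to $\omega$ and to $\omega'$, bound the Boltzmann factor by $e^{-\beta\lambda n}$, and use \eqref{eq:split}:
\[
\E\sum_{\xi\text{ loose},\ |\xi|=n}|\xi_\Delta|
\leq(z+z')^ne^{-\beta\lambda n}\int_{\xi\text{ connected},\ |\xi|=n}|\xi_\Delta|\,\dd\xi .
\]
A connected graph on $n$ labelled points contains one of $n^{n-2}$ trees. Hence the integral is at most $\frac{n^{n-1}}{n!}|\Delta||B_R|^{n-1}\leq e^n|\Delta||B_R|^{n-1}$, and the right-hand side is at most $\frac{|\Delta|}{|B_R|}\bigl(\bar q\,e^{\beta(e_\infty-\lambda)}\bigr)^n$. Sum over $n\geq k$ and let $\lambda\uparrow e_\infty$.
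\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gc}(1)]
Let $\xi^R$ denote the closed $R$-neighborhood of $\xi$. Given a bounded Borel set $\Delta$ and a measurable family $\mathcal A$ of finite configurations, consider those $\xi\subset\sigma$ in $\mathcal A$ for which $\sigma\setminus\xi$ avoids $\Delta\cup\xi^R$. Such a $\xi$ does not interact with $\sigma\setminus\xi$. So by \eqref{eq:gnz}, applied to $\omega$ and to $\omega'$, the corresponding pairs $(\eta,\eta')$ have intensity measure
\begin{equation}\label{eq:swap}
z^{|\eta|}(z')^{|\eta'|}\,\Bigl[e^{-\beta U(\eta)-\beta U(\eta')}\,\mathbf 1_{\mathcal A}(\xi)\,
\P\bigl(\sigma\cap(\Delta\cup\xi^R)=\emptyset\bigr)\Bigr]\dd\eta\,\dd\eta',
\end{equation}
where $\xi=\eta\cup\eta'$. The bracket is symmetric in $\eta$ and $\eta'$. We use this twice.

\emph{Uniqueness.} Let $\mu=\mu'$, and let $\mathcal A$ consist of the finite configurations, including $\emptyset$, all of whose components meet $\Delta$. Exactly one $\xi$ qualifies, namely the union of the clusters of $\sigma$ that meet $\Delta$, which is finite by Lemma \ref{lem:tail}. So \eqref{eq:swap} is the law of its pair $(\eta,\eta')$, and this law is symmetric. Hence $\omega_\Delta=\eta_\Delta$ and $\omega'_\Delta=\eta'_\Delta$ have the same distribution for every $\Delta$, that is, $P=P'$. Shifts preserve $\Gibbs(\beta,\mu)$, so its only element $P_\mu$ is shift-invariant. Since $\Cl_\omega(x)\subset\Cl_\sigma(x)$, Lemma \ref{lem:tail} gives \eqref{eq:tail} and the finiteness of clusters. The case $k=1$ shows that $\rho(P_\mu)\to0$ as $\mu\to-\infty$.

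\emph{Dependence on $\mu$.} Let $\mu<\mu'$. Let $n_{ij}$ be the expected number of clusters of $\sigma$ that have barycenter in $[0,1)^d$ and consist of $i$ points of $\omega$ and $j$ points of $\omega'$. By shift invariance, the mean mass per unit cube is unchanged when masses placed on the particles are moved to the barycenters of their clusters. Thus $\rho(P_\mu)=\sum i\,n_{ij}$, $\rho(P_{\mu'})=\sum j\,n_{ij}$, and, by Lemma \ref{lem:tail} summed over $k$,
\begin{equation}\label{eq:second}
\sum_{i,j}(i+j)^2n_{ij}=\E\sum_{x\in\sigma\cap[0,1)^d}|\Cl_\sigma(x)|\leq\frac1{|B_R|(1-\bar q)^2}.
\end{equation}
In \eqref{eq:swap} take $\Delta=\emptyset$, and let $\mathcal A$ consist of the connected sets with barycenter in $[0,1)^d$. The symmetry gives $n_{ji}=(z/z')^{j-i}n_{ij}$, and therefore
\[
\rho(P_{\mu'})-\rho(P_\mu)=\sum_{0\leq i<j}(j-i)\bigl(1-(z/z')^{j-i}\bigr)n_{ij}.
\]
The sum is positive, because $n_{01}=z'\,\P(\sigma\cap\overline{B_R}=\emptyset)>0$. Since $1-t^n\leq n(1-t)$ for $t\in[0,1]$, it is at most $1-z/z'$ times the bound in \eqref{eq:second}. This proves strict monotonicity and continuity.
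\end{proof}

\subsection{Percolation}

\begin{proof}[Proof of Theorem \ref{thm:gc}(2)]
Fix $m'\in(m,M)$. By continuity there are $s,\eps>0$ with
\[
v\leq-m'\ \text{ on }[s-2\eps,s+2\eps],\qquad s-2\eps>r_0,\qquad R'/2-\eps>r_0 .
\]
Call $(y_0,\dots,y_n)$ a \emph{chain for $\omega$} if $|y_0|\leq(n+2)s$, all distances $|y_{i+1}-y_i|$ lie in $[s-2\eps,s+2\eps]$, and each $y_i$ is farther than $r_0$ from $\omega$ and from the other $y_j$. Let $V_n(\omega)$ be the Lebesgue measure of the set of these chains, and $A_n$ the event that $V_n\geq|B_\eps|^{n+1}$. We show that almost surely only finitely many $A_n$ occur, whereas infinitely many occur if all $R'$-clusters are finite.

\emph{Room for long chains is unlikely.} As $v\leq0$ almost everywhere on $(r_0,\infty)$, almost every chain $y$ has $H(y\mid\omega)\leq-m'n$. By \eqref{eq:gnz}, $z^{n+1}e^{\beta m'n}\,\E V_n$ is therefore at most the expected number of tuples $y\in\omega^{n+1}$ that are chains for $\omega\setminus y$. The points of such a tuple are farther than $r_0$ from all other points of $\omega$, and a ball of radius $t$ contains at most $(1+2t/r_0)^d$ points with this property. With $K:=(1+4s/r_0)^d$, this leaves at most $(n+2)^dK$ choices for $y_0$ and $K$ for each later point. Since $z\geq e^{-\beta m}$, Markov's inequality gives
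\[
P(A_n)\leq e^{\beta m'}(n+2)^d\Bigl(\frac{Ke^{-\beta(m'-m)}}{|B_\eps|}\Bigr)^{n+1}.
\]
This is summable once $e^{\beta(m'-m)}>K/|B_\eps|$, and the Borel--Cantelli lemma applies.

\emph{Finite clusters leave room for long chains.} Suppose that all $R'$-clusters of $\omega$ are finite. Fix a two-dimensional plane through $0$, and $t>s$. The closed balls of radius $R'/2$ around the points of $\omega$ cut the plane in a locally finite family of discs. Add the closed disc of radius $t$ around $0$, and let $Y$ be the component of $0$ in the union. Balls that meet have their centers in the same cluster, so $Y$ is a connected union of finitely many closed discs. Its outer boundary $\Gamma$ is a closed curve around $0$ made of finitely many circular arcs. All points of $\Gamma$ have distance at least $R'/2$ from $\omega$, since a closer point would be interior to $Y$.

Choose $x_0,x^*\in\Gamma$ on opposite rays from $0$, and a path in $\Gamma$ from $x_0$ to $x^*$. Put $n:=\lfloor|x_0|/s\rfloor\geq\lfloor t/s\rfloor$, so that $|x^*-x_0|>ns$. For $i=0,\dots,n-1$, let $x_{i+1}$ be the last point of the path within distance $s$ of $x_i$. Inductively $|x^*-x_i|>(n-i)s\geq s$. Hence $|x_{i+1}-x_i|=s$, and all later points of the path are farther than $s$ from $x_i$. It follows that $|x_i-x_j|\geq s$ for $i\neq j$. Every choice of $y_i\in x_i+B_\eps$, $0\leq i\leq n$, is now a chain for $\omega$, so $A_n$ occurs. As $t$ is arbitrary, infinitely many $A_n$ occur.
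\end{proof}

\section{Proof of Theorem \ref{thm:can}}\label{sec:can}

\subsection{Low density}

At low density a fixed ball is likely to be empty. Inserting one nearly optimal droplet into it bounds the activity.

\begin{lemma}\label{lem:activity}
Let $\nu>\nu^*$. There are $\gamma,\beta_0>0$ such that for $\beta\geq\beta_0$, if some shift-invariant $P\in\Gibbs(\beta,\mu)$ has density $\rho\leq e^{-\beta\nu}$, then $q(\beta,\mu)\leq\rho^{2\gamma}$.
\end{lemma}

\begin{proof}
Pick $\nu'\in(\nu^*,\nu)$ and $n$ with $E_n<ne_\infty+\nu'$. For $t$ large enough, the set
\[
\mathcal A:=\{\eta\subset B_t:\ |\eta|=n,\ U(\eta)\leq ne_\infty+\nu'\}
\]
has $\dd\eta$-measure $w>0$. Let $\Lambda:=B_{t+r_1}$. Using $P(\omega_\Lambda\neq\emptyset)\leq\rho|\Lambda|$ twice, and \eqref{eq:gnz},
\begin{align*}
\rho|\Lambda|\geq P(\omega_\Lambda\in\mathcal A)&=P(\omega_\Lambda=\emptyset)\int_{\mathcal A}z^ne^{-\beta U(\eta)}\dd\eta\\
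&\geq(1-\rho|\Lambda|)\,w\,e^{\beta n(\mu-e_\infty)}e^{-\beta\nu'}.
\end{align*}
For large $\beta$ we have $\rho|\Lambda|\leq1/2$. Also $e^{\beta\nu'}\leq\rho^{-\nu'/\nu}$. Hence $q^n$ is at most $\rho^{1-\nu'/\nu}$ times a constant independent of $\beta$, $\mu$ and $P$. Any $\gamma>0$ with $2\gamma n<1-\nu'/\nu$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:can}(1)]
Take $\gamma,\beta_0$ from Lemma \ref{lem:activity} and increase $\beta_0$ until $e^{-\beta_0\nu\gamma}<\frac12\min(1,|B_R|)$. Let $\beta\geq\beta_0$ and define $\mu_0$ by $q(\beta,\mu_0)=1/2$. By the lemma, a shift-invariant Gibbs measure of density at most $e^{-\beta\nu}$ has $q<1/2$, so it equals $P_\mu$ for some $\mu<\mu_0$. In particular $\rho(P_{\mu_0})>e^{-\beta\nu}$. By Theorem \ref{thm:gc}(1), each $\rho\in(0,e^{-\beta\nu}]$ is the density of $P_\mu$ for exactly one $\mu<\mu_0$. Thus $\Gibbs_\theta(\beta,\rho)=\{P_\mu\}$, and clusters are finite. This gives $\rho_-(\beta;R)\geq e^{-\beta\nu}$, and the bound on the $\liminf$ follows on letting $\nu\downarrow\nu^*$.

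By \eqref{eq:tail} and the lemma, $k\rho_k(P_\mu)\leq2\rho^{2\gamma k}/|B_R|\leq\rho^{\gamma k}$. Trivially $k\rho_k(P_\mu)\leq\rho$ as well. Using the first bound for $\gamma k\geq1$ and the second otherwise, we get $k\rho_k(P_\mu)\leq\rho\,e^{-\beta\nu(\gamma k-1)}$. This is \eqref{eq:decay} with $c=\gamma\nu$.
\end{proof}

\subsection{High density}

We need two standard properties of the pressure, and include their proofs.

\begin{lemma}\label{lem:pressure}
\begin{enumerate}
\item For each $\mu$, $p(\beta,\mu)$ has a finite limit as $\beta\to\infty$.
\item If $P\in\Gibbs(\beta,\mu)$ is shift-invariant with finite density, then for all $\mu'\in\R$,
\[
(\mu'-\mu)\rho(P)\leq p(\beta,\mu')-p(\beta,\mu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quantity $(e^{-|\Lambda_\ell|}\Xi_\ell(\mu))^{1/\beta}$ is the $L^\beta$-norm of $e^{\mu|\eta|-U(\eta)}$ under the Poisson process of unit intensity in $\Lambda_\ell$. It increases with $\beta$, and by superstability it is at most $\exp(|\Lambda_\ell|(\mu+b)^2/(4a))$. So $p(\beta,\mu)-1/\beta$ is non-decreasing in $\beta$ and bounded above.

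(2) Fix an integer $r>R$. Let $X_\ell$ be the number of edges of $\omega$ with exactly one end in $\Lambda_\ell$, so that the interaction across $\partial\Lambda_\ell$ is at least $-DX_\ell$. Restricting to $\eta\subset\Lambda_{\ell-r}$ shows that $\Xi_{\Lambda_\ell\mid\zeta}\geq\Xi_{\ell-r}(\mu)$. Conditioning on $\omega\setminus\Lambda_\ell$ therefore gives
\[
\E\exp\bigl(\beta(\mu'-\mu)|\omega_{\Lambda_\ell}|-\beta DX_\ell\bigr)\leq\Xi_\ell(\mu')/\Xi_{\ell-r}(\mu).
\]
By Markov's inequality and Borel--Cantelli, the exponential exceeds $\ell^2$ times the right-hand side only finitely often. Hence almost surely
\[
\limsup_{\ell\to\infty}\frac{(\mu'-\mu)|\omega_{\Lambda_\ell}|-DX_\ell}{|\Lambda_\ell|}\leq p(\beta,\mu')-p(\beta,\mu).
\]
By \eqref{eq:edges} and temperedness, $\sum_{\ell\leq n}X_\ell\leq rL(\omega_{\Lambda_{n+r}})=O(n^d)$, so $\liminf X_\ell/|\Lambda_\ell|=0$. By the ergodic theorem, $|\omega_{\Lambda_\ell}|/|\Lambda_\ell|$ converges almost surely to a random variable $Z$ with mean $\rho(P)$. Thus $(\mu'-\mu)Z\leq p(\beta,\mu')-p(\beta,\mu)$, and we take expectations.
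\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:can}(2)]
Fix $m'\in(m,M)$ and consider the slope
\[
\tau_\beta:=\frac{p(\beta,-m)-p(\beta,-m')}{m'-m}.
\]
By Lemma \ref{lem:pressure}(2) and convexity, a shift-invariant Gibbs measure with $\mu\leq-m'$ and finite density $\rho$ satisfies
\[
\rho\leq\frac{p(\beta,-m)-p(\beta,\mu)}{-m-\mu}\leq\tau_\beta .
\]
So every $P\in\Gibbs_\theta(\beta,\rho)$ with $\rho>\tau_\beta$ has $\mu>-m'$. Theorem \ref{thm:gc}(2), applied with $m'$, gives $\rho_+(\beta;R')\leq\tau_\beta$ for large $\beta$. On the other hand $\tau_\beta\leq\rho(\beta,-m)$, by Lemma \ref{lem:pressure}(2) with $\mu=-m$ and $\mu'=-m'$. (If $\rho(\beta,\cdot)$ is defined instead as the left derivative of the pressure, this inequality is just convexity.) Since $\tau_\beta$ converges by Lemma \ref{lem:pressure}(1),
\[
\limsup_{\beta\to\infty}\rho_+(\beta;R')\leq\lim_{\beta\to\infty}\tau_\beta\leq\liminf_{\beta\to\infty}\rho(\beta,-m)=\rho_m .\qedhere
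\]
\end{proof}

\end{document}
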